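# Supersolid ground states with unbounded three-body lifetime in dipolar quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** By analyzing the extended Gross-Pitaevskii energy, we prove that a single dipolar species supports supersolid ground states whose three-body loss time is arbitrarily long. These states occur in weak harmonic traps, when the scattering length $a_s$ approaches the dipolar length $a_{dd}$ from below. At fixed cloud size, measured in units of the modulation scale, the loss time grows as $(1-a_s/a_{dd})^{-4}$, or as $N^{4/3}$ with the atom number. It exceeds any number of trap periods, while the modulation amplitude and the phase stiffness stay finite. For wide clouds we also bracket the onset of modulation between two explicit bounds. They depend on the trap only through $\omega_x^2+\omega_y^2+\omega_z^2$ and fix $a_{dd}-a_s$ to about 3%. Finally, we prove that in sufficiently dense clouds the modulation is confined to the wings. All results concern global energy minimizers, with no ansatz for their shape.

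## Introduction

A supersolid carries a density pattern of its own making and nevertheless sustains superflow [1,2]. Both properties were brought together in gases of magnetic atoms in 2019 [3–5]. There, the dipolar interaction drives the modulation and quantum fluctuations prevent collapse.

This stabilization requires high densities, at which three-body recombination is fast. Chomaz *et al.* [5] found that coherent modulations last a few tens of milliseconds in $^{166}$Er, and more than 150 ms in $^{164}$Dy, whose loss coefficient is small. They also computed the phase diagram in their traps and noticed that, at large atom number, the modulation starts in the wings of the cloud. Later experiments passed one second [6] and reached two-dimensional patterns [7].

Proposals for longer lifetimes use two-component gases, which need no quantum stabilization [8,9]. For one component, the closest earlier results are variational and numerical. Zhang, Maucher, and Pohl found that the density at the critical point of a planar gas can be lowered by relaxing the trap, at the cost of more atoms per cell [10,11]. Hertkorn *et al.* found that weaker traps move the transition to larger $a_s$, and that the pattern retreats to the rim of large clouds [12]. Rigorous work has treated self-bound droplets [13] and symmetry breaking in the Gross-Pitaevskii theory without quantum fluctuations [14]. These works leave open whether the density of a one-component supersolid can be lowered indefinitely without losing either the modulation or the coherence.

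In this work, we prove that it can, and we obtain the resulting lifetime law. We first identify a limit in which the three-dimensional problem can be controlled analytically. We then establish the modulation, the phase stiffness, and the loss rate of every ground state in this limit. The work contains no experiment or simulation. Complete proofs are in the Supplemental Material.

## Theoretical description

We consider $N$ atoms of mass $m$, polarized along $z$, in a harmonic trap with frequencies $\omega_{x,y,z}$. We use the same energy functional as Ref. [5]. The two-body interaction has the Fourier transform $g+g_{dd}(3k_z^2/k^2-1)$, with $g=4\pi\hbar^2a_s/m$ and $g_{dd}=4\pi\hbar^2a_{dd}/m$. Quantum fluctuations add the energy density $\frac25\gamma|\Psi|^5$ [15], where
$$\gamma=\frac{32}{3}g\sqrt{\frac{a_s^3}{\pi}}\left(1+\frac{3a_{dd}^2}{2a_s^2}\right).$$

*Natural units* – Let $\eta=1-a_s/a_{dd}>0$ and $\epsilon=\eta/3$. The interaction is the sum of a weak contact attraction, $-\eta g_{dd}$, and a non-negative part, $3g_{dd}k_z^2/k^2$. Balancing the attraction against quantum fluctuations defines a density, an energy, and a length:
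$$\rho_*=\Big(\frac{2\eta g_{dd}}{3\gamma}\Big)^2=\frac{\pi\eta^2}{256q^2a_{dd}^3},\qquad E_*=\eta g_{dd}\rho_*=\frac{\pi^2\eta^3\hbar^2}{64q^2ma_{dd}^2},\qquad \xi=\frac{\hbar}{\sqrt{mE_*}}.\tag{1}$$
Here $q=\sqrt{1-\eta}\,[(1-\eta)^2+3/2]$, which tends to $5/2$ as $\eta\to0$. The gas parameter vanishes in this limit, as for Petrov's mixture droplets [16].

We measure densities in units of $\rho_*$, the coordinates $x,y$ in units of $\xi$, and $z$ in units of $\xi/\sqrt\epsilon$. With $\rho=|\psi|^2$, the energy becomes, without approximation,
$$E=\int\Big[\tfrac12|\nabla\psi|^2+V\rho+f(\rho)\Big]+\tfrac12\langle\rho,K\rho\rangle,\qquad f(\rho)=-\tfrac12\rho^2+\tfrac4{15}\rho^{5/2}.\tag{2}$$
From now on $\nabla=(\partial_x,\partial_y,\sqrt\epsilon\,\partial_z)$ and $\Delta=\nabla^2$. The operator $K=-\partial_z^2(-\Delta)^{-1}$ has the symbol $k_z^2/(k_x^2+k_y^2+\epsilon k_z^2)$. The trap satisfies $\Delta V=\Omega^2$, where
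$$\Omega=\frac{\hbar\omega_\Sigma}{E_*},\qquad \omega_\Sigma=\sqrt{\omega_x^2+\omega_y^2+\omega_z^2}.\tag{3}$$

*Smooth background* – The trap and the $K$ term alone are minimized by a Thomas-Fermi ellipsoid [17],
$$\bar\rho=n\big(1-X^2-Y^2-z^2/h^2\big)_+,\qquad X=\frac{x}{R_x},\quad Y=\frac{y}{R_y},\quad h=\frac{\sqrt{2n}}{\Omega}.\tag{4}$$
We use $(\Omega,n,R_x,R_y)$ in place of $(\omega_x,\omega_y,\omega_z,N)$. The atom number is
$$N=\frac{16\sqrt3\,q}{15\pi}\,\frac{nhR_xR_y}{\eta^3}.\tag{5}$$
All scaled integrals are taken with the measure $dX\,dY\,dz$. We write $u=\rho-\bar\rho$ for the deviation of a ground state from the background.

*The wide limit* – We fix $\Omega$ and $n$, and let
$$\sigma=\max\big(1/R_x,\,1/R_y,\,\sqrt\epsilon\,\big)\to0.$$
No relation among these three small quantities is needed. The inequalities below hold for every ground state once $\sigma$ is small enough. The positive constants $c,C$ depend only on $\Omega$ and $n$.

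## Density modulation and phase coherence

*Onset of the modulation* – In the wide limit, $u$ always averages to zero on the scale of the cloud. Whether it also vanishes locally is decided by $\Omega$.

**Result 1.**

(a) If $\Omega\ge0.153$, then $\int u^2\to0$ for every $n$.

(b) If $\Omega\le0.139$ and $n\ge1/2$, then $\int u^2\ge c$. At least half of the spectral weight of $u$ lies at horizontal wave numbers between $c/\xi$ and $C/\xi$.

Part (a) excludes patterns of any shape and amplitude, including those reached by a first-order transition. In part (b), the pattern has finite contrast and a wavelength much shorter than the cloud.

Let $\ell=\sqrt{\hbar/m\omega_\Sigma}$. By Eqs. (1) and (3), the largest scattering length that allows a modulation obeys
$$\frac{\eta^3}{q^2}=\frac{64}{\pi^2\Omega_c}\frac{a_{dd}^2}{\ell^2},\qquad 0.139\le\Omega_c\le0.153.\tag{6}$$
For weak traps this gives $1-a_s/a_{dd}=A_c\,(a_{dd}/\ell)^{2/3}$, with $6.42\le A_c\le6.64$.

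Published calculations lie outside the asymptotic regime, so the following comparison is only indicative. Note that Eq. (6) refers to the most favorable atom number.

| System | Eq. (6) | Published numerics |
|---|---|---|
| Planar gas of Ref. [10] | $a_s/a_{dd}\approx0.79$ | critical point near $0.78$ |
| $^{164}$Dy, $(225,37,135)$ Hz [5] | $a_s=91.8$–$92.8\,a_0$ | modulated at $91\,a_0$ for $N=7\times10^4$ |
| $^{166}$Er, $(145,31.5,151)$ Hz [5] | $a_s=52.8$–$53.2\,a_0$ | onset at $50.55\,a_0$ for $N=5\times10^4$ |

*Phase stiffness* – The ground state has a uniform phase, but so does an array of nearly isolated droplets. To tell the two apart, we bound the cost of twisting the phase. Let $\mathcal C$ be the central box $|X|,|Y|,|z|/h\le1/2$. Following Leggett [2], define
$$f_s=\min_\vartheta\frac{R_y^2\int_{\mathcal C}\rho|\nabla\vartheta|^2}{\int_{\mathcal C}\rho},\tag{7}$$
where $\vartheta=0$ on the face $Y=-1/2$ and $\vartheta=1$ on the face $Y=1/2$. A constant density gives $f_s=1$, and disconnected droplets give $f_s=0$.

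**Result 2.** For all $\Omega$ and $n$,
$$\int_{\mathcal C}|\nabla\ln\rho|^2\le C,\qquad f_s\ge\tfrac12e^{-CR_y}.\tag{8}$$
The same holds with $x$ and $y$ exchanged.

The first bound says that the density typically changes by a bounded factor over a distance $\xi$, whatever the size of the cloud. The second is weak for large clouds, but it does not depend on $\eta$.

## Characterization of the supersolid state

*Modulation in the wings* – Let $\nu(X,Y)=n(1-X^2-Y^2)$ be the largest background density on the vertical line through $(X,Y)$.

**Result 3.** The integral of $u^2$ over any closed set of vertical lines with $\nu>8/\Omega^2$ tends to zero.

Take $\Omega\le0.139$ and $n>8/\Omega^2$. The cloud is then modulated by Result 1, but only in the rim $X^2+Y^2\ge1-8/(\Omega^2n)$. This proves the existence of the wing states seen numerically in Refs. [5,12]. We have not optimized the constant 8.

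*Lifetime* – For a loss coefficient $L_3$, the loss time $\tau=N/|\dot N|$ of a state is given in physical units by $1/\tau=L_3\int|\Psi|^6d^3r/N$. The energy alone does not bound this integral uniformly in $\eta$. We control it with an exact sum rule.

**Result 4.** For all $\Omega$ and $n$,
$$c\le\frac{1}{L_3\rho_*^2\tau}\le C\sqrt{R_xR_y}.\tag{9}$$

Inserting Eqs. (1) and (5) into Results 1, 2, and 4 gives our main result. The symbol $\asymp$ denotes equality up to factors bounded above and below independently of $\eta$, $a_{dd}$, and $L_3$.

**Theorem.** Fix $\Omega\le0.139$, $n\ge1/2$, and sufficiently large $R_x,R_y$. Let $\eta\to0$, so that $N\asymp\eta^{-3}$ and $\omega_\Sigma\asymp\eta^3\hbar/ma_{dd}^2$. For every ground state, the modulation $\int u^2$ and the stiffness $f_s$ stay bounded away from zero, and
$$\tau\asymp\frac{a_{dd}^6}{L_3\eta^4}\asymp\frac{a_{dd}^6N^{4/3}}{L_3}\asymp\frac{a_{dd}^{10/3}\ell^{8/3}}{L_3}.\tag{10}$$
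If $L_3$ stays bounded, then $\omega_i\tau\to\infty$ for $i=x,y,z$.

The last statement holds because each $\omega_i$ is at least of order $\sqrt\epsilon\,E_*/\hbar\propto\eta^{7/2}$. The energy of a unit phase twist is at least of order $NE_*$, so it diverges relative to $\hbar\omega_\Sigma$. Lowering the density therefore does not turn the state into an insulating array.

The supersolid also tolerates substantial atom loss. At fixed trap and fixed $a_s$, the value of $\Omega$ is constant and $n\propto N^{2/5}$. Our bounds are uniform for $1/2\le n\le1$. Starting from $n=1$, the ground state thus remains supersolid until more than 80% of the atoms are gone.

Along the path of the Theorem, the trap is relaxed faster along the dipoles than across them. A trap of fixed shape corresponds instead to $R_{x,y}\propto\epsilon^{-1/2}$. There, Result 1 and the first bound in Eq. (8) still hold, and Eq. (9) still gives $\omega_i\tau\to\infty$. Our bound on $f_s$, however, is then no longer uniform.

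As a scaling estimate, consider lowering $\eta$ from $0.30$, typical of present Dy experiments, to $0.15$. By Eqs. (1) and (5), this takes about ten times more atoms and a twelve times smaller $\omega_\Sigma$. It increases $1/(L_3\rho_*^2)$ by a factor of 37 at equal $L_3$.

## Conclusions

Within the extended Gross-Pitaevskii theory, quantum stabilization imposes no lower limit on the density of a dipolar supersolid. For any bounded $L_3$, one species supports modulated, phase-stiff ground states whose loss time grows at least as $N^{4/3}$ and exceeds any number of trap periods. The same analysis gives the onset of modulation in closed form, Eq. (6), and accounts for the wing states.

Three limits of these results should be kept in mind.

- They are asymptotic zero-temperature statements, and we do not quantify how small $\sigma$ must be.
- We prove a modulation of finite amplitude and wavelength, but do not determine its lattice or its exact periodicity.
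- The time $\tau$ is the loss time of the ground state. Reading it as the duration of a real evolution assumes that the gas follows its ground state while atoms are lost. The divergence of $\omega_i\tau$ supports this assumption, but we have not proved it.

---

# Supplemental Material

Norms and scalar products are those of $L^2(dX\,dY\,dz)$, unless we restrict to one vertical line. Limits are taken along an arbitrary sequence of ground states with $\sigma\to0$. A fixed smooth function of $(X,Y,z)$ has gradient $\nabla=O(\sigma)$.

We write $\mathcal B$ for the support of $\bar\rho$, and $\mathcal N=\int\bar\rho$. A *column* is a vertical line. In a column, $\bar\rho=\nu-\Omega^2z^2/2$ for $|z|<H=\sqrt{2\nu}/\Omega$.

Ground states exist by the direct method, because $K\ge0$, $f\ge-C\rho$, and $V$ is confining. By standard elliptic theory each is, up to a constant phase, smooth, bounded, and strictly positive; compare Ref. [13].

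## Thomas-Fermi background

Define
$$m_s^2=\frac{x^2}{R_x^2+s}+\frac{y^2}{R_y^2+s}+\frac{z^2}{h^2+\epsilon s},\qquad d_s^2=\Big(1+\frac s{R_x^2}\Big)\Big(1+\frac s{R_y^2}\Big)\Big(1+\frac{\epsilon s}{h^2}\Big).$$
Let $\lambda=0$ in $\mathcal B$, and let $\lambda$ solve $m_\lambda=1$ outside. The classical potential of the ellipsoid [17] is $(-\Delta)^{-1}\bar\rho=\frac n8\int_\lambda^\infty(1-m_s^2)^2\,ds/d_s$. Two derivatives in $z$ give
$$K\bar\rho=\frac n2\int_\lambda^\infty\Big[1-m_s^2-\frac{2z^2}{h^2+\epsilon s}\Big]\frac{ds}{(h^2+\epsilon s)d_s}.$$
The corresponding harmonic trap is
$$V=\frac n2\int_0^\infty\Big[m_s^2+\frac{2z^2}{h^2+\epsilon s}\Big]\frac{ds}{(h^2+\epsilon s)d_s}.\tag{S1}$$
Then $V+K\bar\rho$ equals a constant $\bar\mu$ in $\mathcal B$. Since $m_s\ge1$ for $s\le\lambda$, the function $W=V+K\bar\rho-\bar\mu$ is non-negative everywhere. Inside $\mathcal B$ we have $\Delta V=-\partial_z^2\bar\rho=\Omega^2$.

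Equation (S1) gives $\partial_x^2V\ge c/R_x^2$, $\partial_y^2V\ge c/R_y^2$, and $\partial_z^2V\ge c$. The squared frequencies are $\partial_x^2V$, $\partial_y^2V$, and $\epsilon\,\partial_z^2V$, in units of $(E_*/\hbar)^2$. This gives the bound on $\omega_i$ used in the Theorem.

Every harmonic trap and atom number arise in this way. Indeed, Eq. (S1) is the stationarity condition of the trap and $K$ energies among ellipsoids of given mass. The minimum has nonzero semi-axes, since the $K$ energy, or its derivative with respect to the squared semi-axis, diverges when a semi-axis vanishes.

Subtracting a constant from $E$ and using $\int u=0$, we obtain the excess energy
$$\mathcal E[\rho]=\int\Big[\tfrac12|\nabla\psi|^2+W\rho+f(\rho)-f(\bar\rho)\Big]+\tfrac12\langle u,Ku\rangle.\tag{S2}$$

## Basic bounds on the ground state

*Reference state* – Let $\rho_0$ be the convolution of $\bar\rho$ with $e^{-|s|/b}/2b$ along each of the coordinates $x$, $y$, and $z/\sqrt\epsilon$, with $b=\sigma^{1/3}$. Then $\rho_0\to\bar\rho$ uniformly and in $L^1$, and $|\nabla\rho_0|=O(\sigma)$.

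The convolution does not increase the $K$ energy, and it raises the trap energy by $b^2\Omega^2\mathcal N$. With $u_0=\rho_0-\bar\rho$, this means
$$\int W\rho_0+\tfrac12\langle u_0,Ku_0\rangle\le b^2\Omega^2\mathcal N\to0.\tag{S3}$$
Each component of the gradient obeys $|\nabla_j\rho_0|\le\rho_0/b$. Hence
$$\int|\nabla\sqrt{\rho_0}|^2\le\frac1{4b}\sum_j\int|\nabla_j\bar\rho|=O(\sigma/b)\to0.$$
It follows that $\mathcal E[\rho_0]\to0$.

*Consequences* – A ground state therefore has $\mathcal E\le o(1)$. Since $f\ge\rho^{5/2}/5-C\rho$,
$$\int|\nabla\psi|^2+\int\rho^{5/2}+\langle u,Ku\rangle\le C.\tag{S4}$$
In particular, $u$ is bounded in $L^2$. The Cauchy-Schwarz inequality in Fourier space gives, for any test function $\varphi$,
$$\Big|\int u\,\partial_z\varphi\Big|\le\langle u,Ku\rangle^{1/2}\|\nabla\varphi\|.\tag{S5}$$
For fixed $\varphi(X,Y,z)$, the right side is $O(\sigma)$. The functions $\partial_z\varphi$ are dense in $L^2$, so $u\rightharpoonup0$ weakly.

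Testing with the indicator of $\mathcal B$ shows that the mass outside $\mathcal B$ tends to zero. Interpolating with Eq. (S4), we have
$$u\rightharpoonup0\ \text{ in }L^2,\qquad\int_{\mathbb R^3\setminus\mathcal B}\rho^p\to0\quad(1\le p<5/2).\tag{S6}$$

## Absence of modulation: Result 1(a)

We combine the kinetic and dipolar energies into a local repulsion. The idea resembles the interpolation estimates used for magnetic domains [19]. Here a Hardy inequality supplies an explicit constant.

*Hardy inequality* – In a column, $-\partial_z^2\bar\rho=\Omega^2$. For $v(\pm H)=0$, integration by parts gives
$$\int(\partial_zv)^2dz-\Omega^2\int\frac{v^2}{\bar\rho}\,dz=\int\bar\rho^2\big[\partial_z(v/\bar\rho)\big]^2dz\ge0.\tag{S7}$$

Put $t=\sqrt{\bar\rho}$. Let $\alpha(X,Y,z)$ be smooth and compactly supported in the interior of $\mathcal B$, with $0\le\alpha\le\Omega/t$. For a function $F$ on a column, let $TF$ be the antiderivative of $\alpha F$ with zero mean on $(-H,H)$:
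$$TF(z)=\int\Big[\mathbf 1_{z'<z}-\frac12+\frac{z'}{2H}\Big]\alpha(z')F(z')\,dz'.$$
The function $v=\int_{-H}^zTF$ vanishes at both ends. On $(-H,H)$, Eq. (S7) gives
$$\|TF\|^2=-\int\alpha Fv\le\|F\|\,\|\alpha v\|\le\|F\|\,\|TF\|.$$
Thus $\|TF\|\le\|F\|$ on this interval.

*Effective repulsion* – In Eq. (S5) we choose $\varphi=\chi\,T\psi$. Here $0\le\chi\le1$ is a smooth cutoff, equal to 1 for $|z|\le H$ and to 0 for $|z|\ge H+d$. Then
$$\partial_z\varphi=\alpha\psi+(\partial_z\chi)\,T\psi.$$
The last term is bounded in $L^2$ and is supported outside $\mathcal B$. By Eq. (S6), it contributes $o(1)$ to $\int u\,\partial_z\varphi$.

The horizontal gradient of $\varphi$ is $\chi\,T\nabla_\perp\psi+O(\sigma)$ in $L^2$, and $\sqrt\epsilon\,\partial_z\varphi=O(\sigma)$. Hence $\|\nabla\varphi\|^2\le(1+C_\alpha d)\|\nabla\psi\|^2+o(1)$. Since $d$ is arbitrary and $\int\alpha ut\to0$,
$$\int\alpha\,u\,(\psi-t)\le\tfrac12\|\nabla\psi\|^2+\tfrac12\langle u,Ku\rangle+o(1).\tag{S8}$$

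*Local energy* – Let $r=\psi+t$ and $\kappa=t/r\in[0,1]$. Expanding both sides verifies the identity
$$f(\rho)-f(\bar\rho)-f'(\bar\rho)u=-A\,r\,(\psi-t)^2,$$
where
$$A=\frac r2-\frac2{15}r^2p(\kappa),\qquad p(\kappa)=2-2\kappa+4\kappa^2-\kappa^3.$$
Maximizing over $r$ at fixed $\kappa$ gives $A\le15/(32p)$ and $tA\le25\kappa/(24p^2)$.

The polynomial $p$ is convex on $[0,1]$, so it lies above its tangent at $\kappa=0.6$. This gives $p\ge0.992+1.72\kappa$, and hence $p^2\ge4(0.992)(1.72)\kappa$. Consequently,
$$A<\tfrac12,\qquad tA<0.1527.\tag{S9}$$

We have $\int f'(\bar\rho)u\to0$ and $u=r(\psi-t)$. Equations (S2) and (S8) therefore give
$$\int(\alpha-A)\,r\,(\psi-t)^2\le\mathcal E+o(1)\le o(1).$$
For $\Omega\ge0.153$, choose $\alpha$ just below $\min(\Omega/t,1)$, except in a thin layer along the surface of $\mathcal B$. By Eq. (S9), $\alpha-A\ge c$ in the rest of $\mathcal B$, with $c$ independent of the layer.

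In the layer and outside $\mathcal B$, the integrand is at least $-r^3/2$. By Hölder's inequality and Eqs. (S4) and (S6), the integral of $r^3$ over that region is at most $C(\text{layer volume})^{2/5}+o(1)$.

The layer is arbitrarily thin, so $\psi\to t$ in $L^3$. Since $\psi$ is bounded in $L^5$, it also converges in $L^4$. Hence $\int u^2\to0$. ∎

## Presence of modulation: Result 1(b)

Let $w(X,Y,z)$ be smooth and compactly supported in the interior of $\mathcal B$. We use the trial density $\rho_0+\theta v$, with $\theta$ small and fixed, and
$$v=k^{-1}\partial_y(w\sin ky)=w\cos ky+O(\sigma).$$
This density has the correct mass, and $Wv=0$. The form of the symbol of $K$ gives
$$\langle v,Kv\rangle\le k^{-2}\int(\partial_zw)^2\sin^2ky.$$
The cross term $\langle u_0,Kv\rangle$ tends to zero by Eq. (S3).

As $R_y\to\infty$, the phase $ky$ oscillates ever faster in $Y$ and may be averaged over. Using $|\nabla\psi|^2=|\nabla\rho|^2/4\rho$ and $f''=\sqrt\rho-1$, we find
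$$\limsup\mathcal E[\rho_0+\theta v]\le\frac{\theta^2}4\int\Big[\Big(\frac{k^2}{4\bar\rho}+\sqrt{\bar\rho}-1\Big)w^2+\frac{(\partial_zw)^2}{k^2}\Big]+O(\theta^3).\tag{S10}$$

In one column, take $w=\bar\rho$, the profile used in Ref. [10]. Take $k^2=2\Omega$, which is the wave number $\sqrt2/\ell$ familiar from the roton [18]. The required integrals are
$$\int\bar\rho\,dz=\tfrac43\nu H,\quad\int\bar\rho^2dz=\tfrac{16}{15}\nu^2H,\quad\int\bar\rho^{5/2}dz=\tfrac{5\pi}{16}\nu^{5/2}H,\quad\int(\partial_z\bar\rho)^2dz=\Omega^2\!\int\bar\rho\,dz.$$
The $z$ integral in Eq. (S10) then equals
$$\Big(\frac{5\Omega}{4\nu}+\frac{75\pi}{256}\sqrt\nu-1\Big)\int\bar\rho^2dz.$$
If $n\ge1/2$, the cloud contains a column with $\nu=1/2$. For $\Omega\le0.139$, the bracket there is at most $0.3475+0.6509-1<0$.

We cut $w$ off smoothly near $z=\pm H$ and localize it around this column. The integral in Eq. (S10) stays negative. Thus ground states have $\mathcal E\le-c$.

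On the other hand, $f''\ge-1$ and Eq. (S6) give $\mathcal E\ge-\frac12\int u^2-o(1)$. Hence $\int u^2\ge c$. The claim on wave numbers is proved in the next section.

This argument and the bounds behind Results 2 and 4 are unchanged if $n$ varies along a convergent sequence. Their constants are therefore uniform on bounded ranges of $n\ge1/2$.

## Sum rule and atom losses: Result 4

The ground state solves $-\Delta\psi/2\psi+f'(\rho)+V+K\rho=\mu$. Since $\Delta K=\partial_z^2$, applying $\Delta$ removes the nonlocal term:
$$\Delta\Big[-\frac{\Delta\psi}{2\psi}+f'(\rho)\Big]+\partial_z^2\rho+\Omega^2=0.$$
Let $\Lambda=\ln\psi$, and let $D^2$ be the Hessian formed with $\nabla$. Let $P=\frac25\rho^{5/2}-\frac12\rho^2$, so that $P'=\rho f''$.

We multiply the equation by $\chi\rho$, with $\chi$ smooth and compactly supported, and integrate by parts. Using the standard identity $\rho\nabla(\Delta\psi/\psi)=\nabla\cdot(\rho D^2\Lambda)$, we obtain the local sum rule
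$$\begin{aligned}&\int\chi\Big[\rho|D^2\Lambda|^2+f''(\rho)|\nabla\rho|^2+(\partial_z\rho)^2-\Omega^2\rho\Big]\\&\qquad=\int\Big[P\Delta\chi+\tfrac12\rho^2\partial_z^2\chi-\rho\,D^2\Lambda:\big(\nabla\chi\otimes\nabla\Lambda+\tfrac12D^2\chi\big)\Big].\end{aligned}\tag{S11}$$
Take $\chi=\zeta^4$ with $0\le\zeta\le1$, and put $Q=\int\chi\rho|D^2\Lambda|^2$. By Cauchy-Schwarz and Eq. (S4), the last term is at most
$$C\sqrt Q\,\sup\big(|\nabla\zeta|+|\nabla\zeta|^2+|D^2\zeta|\big).$$
Since $4\psi^2(2-\psi)<5$, we also have $f''|\nabla\rho|^2\ge|\nabla\rho|^2-5|\nabla\psi|^2$. Dilating $\zeta$ so that it increases to 1 now gives
$$\int\Big[\rho|D^2\Lambda|^2+|\nabla\rho|^2+(\partial_z\rho)^2\Big]\le\Omega^2\mathcal N+5\int|\nabla\psi|^2\le C.\tag{S12}$$
The bound on $\partial_z\rho$ carries no factor of $\epsilon$. This is what makes the loss estimate uniform in $\eta$.

*Loss rate* – Hölder's inequality and the product form of the Sobolev inequality give
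$$\int\rho^3\le C\,\|\rho\|^{3/2}\big(\|\partial_X\rho\|\,\|\partial_Y\rho\|\,\|\partial_z\rho\|\big)^{1/2}\le C\sqrt{R_xR_y}.$$
Conversely, $\int\rho^3\ge(\int_{\mathcal B}\rho)^3/|\mathcal B|^2\ge c$. Since $1/\tau=L_3\rho_*^2\int\rho^3/\mathcal N$, this proves Eq. (9). ∎

*Wave numbers* – For small $k_0$, we bound the spectral weight of $u$ in three regions.

1. For $|k_\perp|>1/k_0$, the weight is at most $Ck_0^2$, by Eq. (S12).
2. For $|k_z|\le\sqrt{k_0}$, it is at most $C\sqrt{k_0}+o(1)$. Indeed, up to $o(1)$ in $L^2$, $u$ is supported in $|z|\le h$.
3. For $|k_z|>\sqrt{k_0}$ and $|k_\perp|<k_0$, the symbol of $K$ exceeds $1/(k_0+\epsilon)$. The weight is at most $C(k_0+\epsilon)$, by Eq. (S4).

For small enough $k_0$, these add up to less than half of $\int u^2\ge c$. This completes Result 1(b). ∎

## Links and phase stiffness: Result 2

By minimality, the derivative of $E[(1-\theta)\rho+\theta\rho_0]$ at $\theta=0^+$ is non-negative. We bound its three parts.

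The trap and $K$ terms are convex in $\rho$, so their derivative is at most $o(1)$ by Eq. (S3). The local term contributes $\int f'(\rho)(\rho_0-\rho)\le C$.

The kinetic energy density is convex in $\theta$, so monotone convergence allows differentiation under the integral. Its derivative is
$$\tfrac12\nabla\Lambda\cdot\nabla\rho_0-\tfrac12\rho_0|\nabla\Lambda|^2-\tfrac12|\nabla\psi|^2\le|\nabla\sqrt{\rho_0}|^2-\tfrac14\rho_0|\nabla\Lambda|^2.$$
Therefore $\int\rho_0|\nabla\Lambda|^2\le C$. On $\mathcal C$ we have $\rho_0\ge n/4-o(1)$, which proves the first bound in Eq. (8).

Now divide $\mathcal C$ into lines parallel to the $y$ axis. The lines with $\int(\partial_y\ln\rho)^2dY>M$ fill a volume of at most $C/M$. Since $\|\rho\|\le C$, they carry a mass of at most $C/\sqrt M$. We fix $M$ so that this is less than half of $\int_{\mathcal C}\rho$, which converges to $\int_{\mathcal C}\bar\rho>0$.

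On each remaining line, $\ln\rho$ varies by at most $R_y\sqrt M$. Leggett's estimate [2], which is the Cauchy-Schwarz inequality along the line, gives
$$\int\rho\,(\partial_Y\vartheta)^2dY\ge\Big(\int\frac{dY}\rho\Big)^{-1}\ge e^{-R_y\sqrt M}\int\rho\,dY.$$
Integrating over these lines proves the bound on $f_s$. ∎

## Unmodulated core: Result 3

Take $\chi=\zeta(X,Y)^4$, with compact support in the region $\nu>8/\Omega^2$. By Eq. (S12), the sum rule (S11) extends to this $z$-independent cutoff, and its right side is $O(\sigma)$.

Equations (S6) and (S12) imply $\partial_zu\rightharpoonup0$. Also, $\int(\partial_z\bar\rho)^2dz=\Omega^2\int\bar\rho\,dz$ in every column. The background terms therefore cancel in the sum rule, which leaves
$$Q+\int\chi(\partial_zu)^2\le\int\chi\,(1-\psi)_+|\nabla\rho|^2+o(1).\tag{S13}$$

*Control of $\Delta\psi$* – We adapt an estimate known from the quantum drift-diffusion equation [20]. Let $J=\int\chi\rho|\nabla\Lambda|^4$. Integrate $\chi\nabla\cdot(\rho|\nabla\Lambda|^2\nabla\Lambda)$ by parts, first with an auxiliary cutoff in $z$. With $|\Delta\Lambda|\le\sqrt3\,|D^2\Lambda|$, this gives
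$$2J\le(2+\sqrt3)\sqrt{JQ}+4J^{3/4}\Big(\int\rho|\nabla\zeta|^4\Big)^{1/4}.$$
Hence $\sqrt J\le2\sqrt Q+o(1)$. Since $\Delta\psi=\psi(\Delta\Lambda+|\nabla\Lambda|^2)$, we get
$$\|\sqrt\chi\,\Delta\psi\|\le4\sqrt Q+o(1).$$

*Control of the attraction* – Define $G(\rho)=\int_0^\rho2\sqrt s\,(1-\sqrt s)_+\,ds$, so that $(1-\psi)_+|\nabla\rho|^2=\nabla\psi\cdot\nabla G(\rho)$. We have $0\le G'\le1/2$, and $G=1/3$ for $\rho\ge1$. It follows that
$$|G(\rho)-G(\bar\rho)|\le\beta|u|,\qquad\beta=\min(1/2,\,1/\bar\rho).$$
Indeed, if $\bar\rho>2$, the left side vanishes unless $\rho<1$, in which case $|u|>\bar\rho/2$.

Since $\nabla G(\bar\rho)=O(\sigma)$, the right side of Eq. (S13) equals
$$-\int\chi\,\Delta\psi\,[G(\rho)-G(\bar\rho)]+o(1)\le Q+4\int\chi\beta^2u^2+o(1).$$
We conclude that
$$\int\chi(\partial_zu)^2\le4\int\chi\beta^2u^2+o(1).\tag{S14}$$

*A second Hardy inequality* – In a column, $-\partial_z^2t/t=\Omega^2\nu/(2\bar\rho^2)$. Repeating Eq. (S7) with $t$ in place of $\bar\rho$ gives, for $v(\pm H)=0$,
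$$\int(\partial_zv)^2dz\ge\frac{\Omega^2\nu}2\int\frac{v^2}{\bar\rho^2}\,dz\ge\frac{\Omega^2\nu}2\int\beta^2v^2dz.$$
The boundary values of $u$ obey $u(\pm H)^2\le2\|u\|_{|z|>H}\|\partial_zu\|$. By Eqs. (S6) and (S12), they tend to zero in $L^2(dX\,dY)$.

We apply the inequality to $u$ minus the linear interpolant of these boundary values. The subtraction does not increase $\int(\partial_zu)^2dz$, and it changes $u$ by $o(1)$ in $L^2$. Together with Eqs. (S6) and (S14), this gives
$$\int\chi\Big(\frac{\Omega^2\nu}2-4\Big)\beta^2u^2\le o(1).$$
On the support of $\chi$, both the bracket and $\beta$ are bounded below by positive constants. Hence $\int\chi u^2\to0$. ∎
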